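\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\us}{\mathbf u^*}
\newcommand{\uh}{\hat{\mathbf u}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\uc}{\underline c}
\newcommand{\oc}{\overline c}

\begin{document}

\title[Spreading speed for general cooperative systems]{Semi-waves and spreading speed for general cooperative systems with nonlocal diffusion and free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cooperative systems with nonlocal diffusion and free boundaries on the line, where some components may be immobile. Du and Ni found the spreading speed when the reaction is monostable, subhomogeneous and irreducible at the origin. Under their first moment condition on the kernels, we remove all three assumptions. If the kernels are thin-tailed, every cooperative $C^1$ reaction is allowed. For other kernels we only need the nonzero equilibria to be nondegenerate. The spreading speed is the greatest speed of a semi-wave, which may end at an intermediate equilibrium. When this speed is positive, the velocities of the free boundaries converge, and the solution converges to the semi-wave near them. The remaining hypothesis cannot be deleted. With a degenerate equilibrium and a kernel having all moments, we construct a monostable equation with semi-waves of two different speeds, and a system with a spreading solution that has no spreading speed. For arbitrary monostable systems and data below the positive equilibrium, the speed still exists and is that of the slowest semi-wave.

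\medskip\noindent
{\bf MSC2020 subject classifications:} 35R35, 35R09, 35K57, 35B40.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equations and assumptions}
This paper concerns the spreading speed of the following problem for $U=(u_1,\dots,u_m)$:
\begin{equation}\label{P}
\begin{cases}
\partial_tU=\cN[U], & t>0,\ g(t)<x<h(t),\\
U(t,x)=0, & t\ge0,\ x\notin(g(t),h(t)),\\
h'(t)=\cM[U(t,h(t)+\cdot)],\quad g'(t)=-\cM[U(t,g(t)-\cdot)], & t>0,\\
U(0,\cdot)=U_0,\quad -g(0)=h(0)=h_0>0.
\end{cases}
\end{equation}
Here, for $V=(v_i)$ and with $T_i(r):=\int_r^\infty J_i(y)\,dy$,
\[
\cN_i[V]:=d_i(J_i*v_i-v_i)+f_i(V),\qquad
\cM[V]:=\sum_{i=1}^{m_0}\mu_i\int_0^\infty T_i(r)v_i(-r)\,dr .
\]
The first $m_0\ge1$ components are mobile: $d_i>0$ and $\mu_i\ge0$ for $i\le m_0$, with $\sum\mu_i>0$. For $i>m_0$ we put $d_i=\mu_i=0$ and $J_i=0$. The components of $U_0$ are continuous, positive in $(-h_0,h_0)$ and zero elsewhere. Inequalities between vectors are componentwise, $u\ll v$ means $u_i<v_i$ for all $i$, $|\cdot|$ is the maximum norm, and $\one=(1,\dots,1)$.

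Our standing assumptions on the kernels and on $F=(f_i)$ are:
\begin{itemize}
\item[\bf(J)] For $i\le m_0$, $J_i$ is a bounded, continuous, even probability density with $J_i(0)>0$.
\item[\bf(F)] There are $0\ll\us\le\uh$ in $\R^m$ such that $F$ is $C^1$ on $[0,\uh]$, $F(0)=F(\us)=0$, and $\partial_jf_i\ge0$ on $[0,\uh]$ for $i\ne j$.
\end{itemize}
We consider global solutions with values in $[0,\uh]$. If $U_0\le\us$ there is exactly one, and $U\le\us$; see \cite{CDLL} and \cite[Theorem 4.1]{DNW} for well-posedness. We say that \underline{spreading} happens if, as $t\to\infty$,
\[
(g(t),h(t))\to\R,\qquad U(t,\cdot)\to\us\ \text{locally uniformly},\qquad \max_xu_i(t,x)\to u_i^*\ \text{ for all } i.
\]
The last requirement follows from the others if $U_0\le\us$. It also does so under the assumptions of \cite{DN}, by comparison with the system $v'=F(v)$.

The next conditions are assumed only where stated.
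\begin{itemize}
\item[$\mathbf{(J_1)}$] $\int_0^\infty xJ_i(x)\,dx<\infty$ whenever $\mu_i>0$.
\item[$\mathbf{(J_2)}$] There is $\lambda>0$ with $\int_0^\infty e^{\lambda x}J_i(x)\,dx<\infty$ for all $i\le m_0$.
\item[$\mathbf{(F_0)}$] $\nabla F(0)$ is irreducible and its principal eigenvalue is positive.
\item[\bf(N)] Either $\mathbf{(J_2)}$ holds, or $\nabla F(p)$ is invertible at every zero $p\neq0$ of $F$ in $[0,\us]$.
\end{itemize}

Du and Ni \cite[Theorem 1.3]{DN} proved that a spreading solution has a finite speed, given by a semi-wave, if $\mathbf{(J_1)}$ holds, and an infinite speed otherwise. In addition to {\bf(J)}, {\bf(F)} and $\mathbf{(F_0)}$, they assume:
\begin{itemize}
\item[(a)] $0$ and $\us$ are the only zeros of $F$, and $\us$ attracts all nontrivial solutions of the Cauchy problem;
\item[(b)] $F(ku)\ge kF(u)$ for $0\le k\le1$;
\item[(c)] $\partial_jf_i>0$ for $j\le m_0<i$;
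\item[(d)] $\nabla F(\us)$ is invertible, and each $f_i$ satisfies a sign or linearity condition at $\us$.
\end{itemize}
Their barriers are built from multiples $(1\pm\ep)\Phi$ of the semi-wave and therefore depend on (b). We ask how much of the theorem is a consequence of cooperativity alone.

\subsection{Main results}
For $c>0$, a \underline{$c$-profile} is a continuous nonincreasing function $\Phi=(\phi_i):\R\to[0,\us]$, not identically zero, which is $C^1$ on $(-\infty,0]$ and satisfies
\begin{equation}\label{prof}
c\Phi'+\cN[\Phi]=0\ \text{ in }(-\infty,0),\qquad \Phi=0\ \text{ in }[0,\infty).
\end{equation}
The pair $(c,\Phi)$ is a \underline{semi-wave} if also $\cM[\Phi]=c$. The limit $\Phi(-\infty)$ is a zero of $F$. It is not prescribed, and some of its components may vanish.

\begin{theorem}\label{T1}
Suppose that $\mathbf{(J_1)}$ and {\bf(N)} hold.
\begin{itemize}
\item[(i)] For each zero $p$ of $F$ there is at most one semi-wave $(c,\Phi)$ with $\Phi(-\infty)=p$.
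\item[(ii)] If semi-waves exist, they have a greatest speed $c_0$. There is a greatest $c_0$-profile $\Phi_0$, and $(c_0,\Phi_0)$ is a semi-wave.
\item[(iii)] Semi-waves exist if $\mathbf{(F_0)}$ holds, or if spreading happens for some $U_0\ll\us$.
\end{itemize}
\end{theorem}

We put $c_0=0$ if there is no semi-wave. Our main result is the following.

\begin{theorem}\label{T2}
Suppose that $\mathbf{(J_1)}$ and {\bf(N)} hold and that spreading happens. Then
\[
\lim_{t\to\infty}\frac{h(t)}t=-\lim_{t\to\infty}\frac{g(t)}t=c_0 .
\]
If $c_0>0$, then moreover, as $t\to\infty$,
\[
h'(t),\ -g'(t)\to c_0,\qquad U(t,h(t)+x),\ U(t,g(t)-x)\to\Phi_0(x)\ \text{ locally uniformly in }x.
\]
If also $\Phi_0(-\infty)=\us$, the two limits are uniform for $x\ge-h(t)$ and for $x\ge g(t)$, respectively.
\end{theorem}

Thus for thin-tailed kernels nothing is needed beyond {\bf(F)}. For other kernels, only invertibility at the equilibria is kept from $\mathbf{(F_0)}$ and (a)--(d). The next theorem does not use {\bf(N)}.

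\begin{theorem}\label{T3}
Suppose that spreading happens.
\begin{itemize}
\item[(i)] Let $\mathbf{(J_1)}$ hold, let $0$ and $\us$ be the only zeros of $F$ in $[0,\us]$, and let $U_0\ll\us$. Then there is a semi-wave of least speed, and $h(t)/t$ and $-g(t)/t$ converge to this speed.
\item[(ii)] If $\mathbf{(F_0)}$ holds and $\mathbf{(J_1)}$ fails, then $h(t)/t\to\infty$ and $-g(t)/t\to\infty$.
\end{itemize}
\end{theorem}

Theorems \ref{T2} and \ref{T3}(ii) contain \cite[Theorem 1.3]{DN}. One might expect them to hold for every cooperative system. They do not: neither {\bf(N)} nor $\mathbf{(F_0)}$ can be deleted.

\begin{theorem}\label{T4}
There are problems satisfying {\bf(J)} and {\bf(F)} of each of the following kinds.
\begin{itemize}
\item[(i)] $m=1$, $\us=1$, $f>0$ in $(0,1)$, $f'(0)>0=f'(1)$, and all moments of $J$ are finite. Every solution with $u_0<1$ spreads with a speed at most $1$, but there is a semi-wave of speed at least $3/2$. In particular, two semi-waves of different speeds have the limit $1$.
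\item[(ii)] $m=m_0=2$, all moments of the kernels are finite, and a spreading solution with $U_0\ll\us$ satisfies
\[
\liminf_{t\to\infty}\frac{h(t)}t\le1<\frac65\le\limsup_{t\to\infty}\frac{h(t)}t .
\]
\item[(iii)] $m=m_0=2$, the only zeros of $F$ are $0$ and $\us$, {\bf(N)} holds and $\mathbf{(J_1)}$ fails, but a spreading solution satisfies $h(t)=O(t)$.
\end{itemize}
\end{theorem}

\subsection{Examples}
\underline{Example 1}. Let $m=1$. For any kernel with a finite first moment, Theorem \ref{T2} covers monostable, bistable and multistable $f$ whose positive zeros are simple, with no condition on $f'(0)$. For thin-tailed kernels it covers every $f\in C^1$ with $f(0)=f(\us)=0$, including those of combustion type.

\smallskip
\underline{Example 2}. The epidemic model of \cite{ZZLD} has $m=2$, $m_0=1$ and
\[
F(u)=(-a_1u_1+a_2u_2,\ G(u_1)-a_3u_2),\qquad a_j>0,\quad G(0)=0,\quad G'\ge0 .
\]
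In \cite{DN,ZZLD} the ratio $G(s)/s$ is decreasing, which excludes sigmoidal infection rates such as $G(s)=\alpha s^2/(1+s^2)$. Theorem \ref{T2} only needs $G'\ne a_1a_3/a_2$ at the positive equilibria, and under $\mathbf{(J_2)}$ not even that.

\subsection{Related problems and comments}
The free boundary condition in \eqref{P} comes from \cite{CDLL,CQW}. Du, Li and Zhou \cite{DLZ} found the speed for the Fisher-KPP equation. For systems of the class considered in \cite{DN}, further estimates are given in \cite{DN3,LLW}. For the Fisher-KPP equation the order of $c_0t-h(t)$ is studied in \cite{DNJ}. Recently Cao, Du, Ni and Zhang \cite{CDNZ} found its exact asymptotics for power-law kernels, and proved that it converges when the second moment is finite. All these works assume a monostable reaction of KPP type. Our results go in another direction, and we make no claim about $c_0t-h(t)$. We also leave open the description of the speed when $\mathbf{(J_1)}$ and $\mathbf{(F_0)}$ both fail.

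For one equation with local diffusion, reactions not of KPP type are treated in \cite{DL,DMZ}. Kawai and Yamada \cite{KY} showed that the speed can be set by a semi-wave ending at an intermediate state, as in the propagating terraces of \cite{DGM}. Those papers use the phase plane or the zero number, neither of which is available for \eqref{P}.

Several of our tools are borrowed. The monotone integral operator for \eqref{prof} is that of \cite{DLZ,DN}, and piecewise linear lower solutions are used in \cite{DN,DNW}. Our compactly supported lower solutions play the role of the waves of finite length in \cite{DL}. Corrections of a scalar KPP semi-wave by means of its linearized operator appear in \cite{CDNZ}. Exponential weights go back to Sattinger \cite{S}, and the barriers of Section 4 to Fife and McLeod \cite{FM}. The identification of an entire solution trapped between two waves is in the spirit of \cite{BH,DMZ}. The main new step is Lemma \ref{Lsub}, which approximates a profile by strict lower solutions without subhomogeneity or irreducibility.

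\subsection{Organisation of the paper}
Section 2 develops the theory of profiles and proves Theorem \ref{T1}. Section 3 proves the statements on $h(t)/t$ in Theorems \ref{T2} and \ref{T3}. Section 4 completes the proof of Theorem \ref{T2}, and Section 5 proves Theorem \ref{T4}. Statements on $g$ follow from those on $h$ by reflection.

\section{Profiles and semi-waves}

In Subsections 2.1--2.3 we use only $F(\us)\le0$ in place of $F(\us)=0$. This will allow us to perturb $F$.

\subsection{Some preparatory results}
Fix $K>0$ so large that $u\mapsto(f_i(u)+(K-d_i)u_i)_i$ preserves order on $[0,\uh]$, and put $Q[V]:=\cN[V]+KV$. On functions with values in $[0,\uh]$, the map $Q$ is nonnegative, order preserving, and Lipschitz in the supremum norm.

\begin{lemma}\label{Lcomp}
Let $V,W:[t_0,t_1]\times\R\to[0,\uh]$ be measurable, with $(W-V)_+$ Lipschitz in $t$ uniformly in $x$, and $W(t_0,\cdot)\le V(t_0,\cdot)$. Suppose that for all $i$ and $x$,
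\[
\partial_tw_i-\cN_i[W]\le\partial_tv_i-\cN_i[V]\quad\text{for a.e. $t$ with }w_i(t,x)>v_i(t,x).
\]
Then $W\le V$.
\end{lemma}

\begin{proof}
Let $\omega(t)=\sup_x|(W-V)_+|$. Where $w_i>v_i$ we have $\partial_t(w_i-v_i)\le Q_i[\max(W,V)]-Q_i[V]\le C\omega(t)$. Hence $\omega(t)\le C\int_{t_0}^t\omega$, and $\omega=0$.
\end{proof}

For $c>0$ define
\[
P_cV(x):=\frac1c\int_0^{-x}e^{-Kr/c}Q[V](x+r)\,dr\quad(x<0),\qquad P_cV(x):=0\quad(x\ge0).
\]
Then \eqref{prof} is equivalent to $\Phi=P_c\Phi$. The map $P_c$ preserves order and maps nonincreasing functions to nonincreasing functions. Put $\Phi_{(0)}=\us1_{(-\infty,0)}$ and $\Phi_{(n+1)}=P_c\Phi_{(n)}$. Since $Q[\Phi_{(0)}]\le K\us$, the sequence decreases, and it is equi-Lipschitz for $n\ge1$. Its locally uniform limit $\Phi^c$ is either zero or a $c$-profile.

\begin{lemma}\label{Lmax}
Let $B=(b_i):\R\to[0,\us]$ be Lipschitz and zero on $[0,\infty)$, with $cb_i'+\cN_i[B]\ge0$ a.e.\ on $\{b_i>0\}$ for each $i$. Then $B\le\Phi^c$. Moreover, $c\mapsto\Phi^c(x)$ is nonincreasing and continuous from the left.
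\end{lemma}

\begin{proof}
The inequality also holds a.e.\ on $\{b_i=0\}$, because $Q\ge0$. Integration gives $B\le P_cB$, so $B\le\Phi_{(n)}$ for all $n$. Taking $B=\Phi^{c'}$ with $c'>c$ gives the monotonicity. As $c'\uparrow c$, the functions $\Phi^{c'}$ decrease to a fixed point of $P_c$. It lies above $\Phi^c$, and so equals $\Phi^c$.
\end{proof}

We set
\[
M(c):=\cM[\Phi^c]\in[0,\infty],\qquad \oc:=\sup\big(\{0\}\cup\{c>0:M(c)\ge c\}\big).
\]
Under $\mathbf{(J_1)}$ the functions $M$, $g'$ and $h'$ are bounded, and $\oc<\infty$.

A measurable function $W$ with values in $[0,\uh]$ is called a \underline{lower solution} if
\begin{equation}\label{duh}
W(t,x)\le e^{-K(t-s)}W(s,x)+\int_s^te^{-K(t-\sigma)}Q[W](\sigma,x)\,d\sigma\quad\text{for all $x$ and $s<t$}.
\end{equation}
This holds if $W$ is Lipschitz in $t$, apart from isolated downward jumps, and $\partial_tw_i\le\cN_i[W]$ for a.e.\ $t$ with $w_i>0$. In particular, every solution $U$ of \eqref{P} is a lower solution.

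\begin{lemma}\label{Lup}
Given $c,\ep,R>0$, there are $T,\delta>0$ with the following property. If $W\le\us+\delta\one$ is a lower solution on $[-T,0]\times\R$ which vanishes for $x\ge ct$, then $W(0,x)\le\Phi^c(x)+\ep\one$ for $x\ge-R$. In particular, a lower solution $W\le\us$ on $(-\infty,0]\times\R$ which vanishes for $x\ge ct$ satisfies $W(0,\cdot)\le\Phi^c$.
\end{lemma}

\begin{proof}
Suppose that $W(t,x)\le\Phi_{(n)}(x-ct)+\delta_n\one$ for $t\ge-T+n\tau$. This is true for $n=0$ with $\delta_0=\delta$. For $t\ge-T+(n+1)\tau$ and $x<ct$, apply \eqref{duh} with $s=\max\{t-\tau,x/c\}$. We obtain the same bound for $n+1$, with $\delta_{n+1}=C\delta_n+Ce^{-K\tau}$. Choose $n$ with $\Phi_{(n)}\le\Phi^c+\frac\ep2\one$ on $[-R,0]$. Then choose $\tau$ large and $\delta$ small so that $\delta_n\le\ep/2$, and put $T=n\tau$.
\end{proof}

\subsection{The linearization at a profile}
Let $\Phi$ be a $c$-profile, and write
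\[
p=\Phi(-\infty),\qquad I=\{i:p_i>0\},\qquad A=(\partial_jf_i(p))_{i,j\in I},\qquad w=-\Phi' .
\]
Let $s(A)$ be the largest real part of an eigenvalue of $A$. By the Perron-Frobenius theorem it is an eigenvalue with a nonnegative left eigenvector. For $z$ defined on $(-\infty,0]$ and extended by zero, put
\[
(\cL z)_i:=cz_i'+d_i(J_i*z_i-z_i)+\sum_j\partial_jf_i(\Phi)z_j .
\]
By \eqref{prof}, $w$ is $C^1$ on $(-\infty,0]$, both $w$ and $w'$ are bounded, and $\cL w=0$.

\begin{lemma}\label{Lprof}
\begin{itemize}
\item[(i)] $F(p)=0$. If $\nabla F(p)$ is invertible, so is $A$.
\item[(ii)] There is $R_1>0$ such that $w_i>0$ on $(-\infty,-R_1]$ for $i\in I$. If $i\in I$ and $i\le m_0$, then $w_i>0$ on $(-\infty,0]$.
\item[(iii)] $s(A)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{prof}, $c\Phi'\to-F(p)$ at $-\infty$, so $F(p)=0$. For $j\notin I$ and $u\in[0,p]$, cooperativity gives $0=f_j(0)\le f_j(u)\le f_j(p)=0$. So $\nabla F(p)$ is block triangular with diagonal block $A$.

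(ii) Since $cw_i'\le Kw_i$, if $w_i$ is positive at a point then it is positive to the left of it. This proves the first assertion. For a mobile $i\in I$ let $x_i=\sup\{x:\phi_i(x)>0\}$. Then $cw_i(x_i)\ge d_iJ_i*\phi_i(x_i)>0$. As $\phi_i\ge0$, this forces $x_i=0$, and the second assertion follows.

(iii) Let $\psi=p-\Phi$, and fix $X<0$ with $\psi(X)\le p/3$. We first show that
\begin{equation}\label{intF}
\liminf_{Y\to-\infty}\int_Y^Xf_i(\Phi(x))\,dx\ge c\psi_i(X)>0\qquad(i\in I).
\end{equation}
The strict inequality follows from (ii). We have $f_i(\Phi)=c\psi_i'+d_i(J_i*\psi_i-\psi_i)$, and the integral of $J_i*\psi_i-\psi_i$ over $[Y,X]$ is $\int_0^\infty J_i(y)[I_+(y)-I_-(y)]\,dy$, where
\[
I_+(y)=\int_Y^X[\psi_i(x+y)-\psi_i(x)]\,dx,\qquad I_-(y)=\int_Y^X[\psi_i(x)-\psi_i(x-y)]\,dx .
\]
The function $\psi_i$ is nondecreasing and equals $p_i$ on $[0,\infty)$. Hence, for $y\ge2|X|$,
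\[
I_+(y)\ge\tfrac12(p_i-\psi_i(X))\min\{y,X-Y\}\ge\psi_i(X)\min\{y,X-Y\}\ge I_-(y).
\]
For $y\le2|X|$, the difference $I_+-I_-$ converges boundedly to $\int_X^{X+y}\psi_i-\int_{X-y}^X\psi_i\ge0$. This proves \eqref{intF}.

Suppose that $s(A)>0$, and let $\ell\ge0$ be a corresponding left eigenvector. For $u\in[0,p]$ let $\tilde u$ agree with $u$ on the support of $\ell$, and with $p$ elsewhere. For $u$ near $p$, cooperativity gives
\[
\ell\cdot F(u)\le\ell\cdot F(\tilde u)=-s(A)\,\ell\cdot(p-\tilde u)+o(|p-\tilde u|)\le0 .
\]
This contradicts \eqref{intF} when $|X|$ is large.
\end{proof}

We call $\Phi$ \underline{regular} if $A$ is invertible or $\mathbf{(J_2)}$ holds. Under {\bf(N)} every profile is regular. This is the only way in which {\bf(N)} is used.

\begin{lemma}\label{Lz}
Let $\Phi$ be regular. There are a weight $\rho(x)=e^{-\lambda x}$ with $\lambda\ge0$ and a function $z\in C^1((-\infty,0];\R^m)$, with $z_i=0$ for $i\notin I$, such that
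\[
C^{-1}\rho\le z_i\le C\rho,\qquad |z_i'|\le C\rho,\qquad(\cL z)_i\le-2\rho\qquad(i\in I).
\]
Under $\mathbf{(J_1)}$ we also have $\cM[z]<\infty$.
\end{lemma}

\begin{proof}
{\bf Step 1.} The region near $-\infty$. If $A$ is invertible, then $s(A)<0$ and we take $\lambda=0$. Otherwise $\mathbf{(J_2)}$ holds. Since the kernels are even, we can then take $\lambda>0$ so small that
\[
d_i\int_\R J_i(y)(e^{\lambda y}-1)\,dy\le c\lambda/2\quad\text{for all }i.
\]
In both cases $c\lambda/2>s(A)$, so $v:=(c\lambda/2-A)^{-1}\one\gg0$ in $\R^I$. Put $v_i=0$ for $i\notin I$.

Let $\theta$ be positive, nonincreasing and $C^1$ on $(-\infty,0]$, with $\theta=1$ for $x\le-R_1-1$ and $\theta'\le-C_1\theta$ on $[-R_1,0]$. Put $z^0=\theta\rho v$. For $i\in I$ and $x<-R_1-1$,
\[
\rho^{-1}(\cL z^0)_i\le-\tfrac12c\lambda v_i+(\nabla F(\Phi(x))v)_i\to-1\quad\text{as }x\to-\infty .
\]
So $(\cL z^0)_i\le-\rho/2$ for $x\le-R$, with some $R>R_1+1$. If $C_1$ is large, then also $(\cL z^0)_i<0$ on $[-R_1,0]$ for each immobile $i\in I$. The remaining pairs $(i,x)$ lie in a compact set, contained in $\{x\ge-R\}$, on which $w_i(x)>0$ by Lemma \ref{Lprof}(ii).

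{\bf Step 2.} The remaining set. Let $\chi(x)=(x+R+1)_+^n$, so that $\chi\le(R+1)\chi'/n$ for $x\le0$. Since $\cL w=0$,
\begin{align*}
(\cL(\chi w))_i&=c\chi'w_i+d_i\int_{-\infty}^0J_i(x-y)[\chi(y)-\chi(x)]w_i(y)\,dy\\
&\ge c\chi'w_i-d_i\chi\|w_i\|_\infty\ge\tfrac c2\chi'w_i
\end{align*}
for large $n$. Here we used that $w_i$ has a positive minimum on $[-R-1,0]$ for mobile $i\in I$. Put $z=z^0+C_2(\chi(0)-\chi)w$. Then $z\ge z^0$ and $\cL z\le\cL z^0-\frac c2C_2\chi'w$. For large $C_2$ this gives $(\cL z)_i\le-\kappa\rho$ on $(-\infty,0]$, with some $\kappa>0$. A multiple of $z$ has all the stated properties.
\end{proof}

We shall use Lemma \ref{Lz} in the following form. There is $\ep_0>0$ such that the two implications below hold whenever $q>0$, $i\in I$, $y<0$, and $W:\R\to[0,\us]$ vanishes on $(0,\infty)$ with $|W(y)-\Phi(y)|\le\ep_0$. If $W\ge\Phi-qz$, with equality in the $i$-th component at $y$, then
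\begin{equation}\label{minus}
c(\phi_i-qz_i)'(y)+\cN_i[W](y)\ge q\rho(y).
\end{equation}
If $W\le\Phi+qz$, with equality in the $i$-th component at $y$, then
\begin{equation}\label{plus}
c(\phi_i+qz_i)'(y)+\cN_i[W](y)\le-q\rho(y).
\end{equation}
Indeed, at $y$ we have $f_i(W)-f_i(\Phi)=\sum_j\tilde a_{ij}(W-\Phi)_j$. Here $\tilde a_{ij}\ge0$ for $j\ne i$, and $\tilde a_{ij}-\partial_jf_i(\Phi(y))$ is uniformly small with $\ep_0$. In the first case the sum is therefore at least $-q(\nabla F(\Phi)z)_i-q\rho$. So the left side of \eqref{minus} is at least $-q(\cL z)_i-q\rho\ge q\rho$. The second case is symmetric.

\subsection{Strict lower solutions and uniqueness}
A \underline{$c$-subwave} is a nonincreasing Lipschitz function $B=(b_i)\ge0$, zero on $[0,\infty)$, such that $B(-\infty)\ll\us$ and, for some $\eta>0$ and all $i$,
\begin{equation}\label{subw}
cb_i'+\cN_i[B]\ge\eta\quad\text{a.e. on }\{b_i>0\}.
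\end{equation}
A $c$-subwave is also a $c'$-subwave for all $c'<c$ and for some $c'>c$.

\begin{lemma}\label{Lsub}
A regular $c$-profile $\Phi$ is a uniform limit of $c$-subwaves $B\le\Phi$ with $b_i(-\infty)<p_i$ for $i\in I$.
\end{lemma}

\begin{proof}
For $q>0$ define
\[
b_i(x)=\max_{x\le y\le0}(\phi_i-qz_i)_+(y)\quad(x\le0),\qquad b_i(x)=0\quad(x>0).
\]
Then $B\le\Phi$, $B$ is nonincreasing, and $b_i(-\infty)<p_i$ for $i\in I$. Also $B$ is Lipschitz, since $\rho$ is bounded where $\phi_i>qz_i$. As $q\to0$ we have $B\to\Phi$ locally uniformly, and hence uniformly by monotonicity. Take $q$ so small that $|B-\Phi|\le\ep_0$.

Let $b_i$ be positive and differentiable at $x$, and let the maximum be attained at $y\in[x,0)$. Then $b_i(x)=b_i(y)=(\phi_i-qz_i)(y)$. Moreover $b_i'(x)=(\phi_i-qz_i)'(y)$. Indeed, if $y>x$ both sides vanish, and if $y=x$ then $b_i$ touches $\phi_i-qz_i$ from above at $x$. Since $B(x+\cdot)\ge B(y+\cdot)$ and $b_i(x)=b_i(y)$, we have $\cN_i[B](x)\ge\cN_i[B](y)$. Now \eqref{minus} gives \eqref{subw} with $\eta=q$.
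\end{proof}

\begin{lemma}\label{Lbump}
Let $B$ be a $c$-subwave and put $B^R(x):=B(|x+R|-R)$. Then $B^R$ is supported in $[-2R,0]$ and equals $B$ on $[-R,\infty)$. For all large $R$, the function $W(t,x)=B^R(x-ct)$ satisfies $\partial_tw_i\le\cN_i[W]$ for each $x$ and a.e.\ $t$ with $w_i>0$.
\end{lemma}

\begin{proof}
For $x\ge-R$ and large $R$,
\[
d_iJ_i*(b_i-b_i^R)(x)\le d_i\big[b_i(-\infty)-b_i(-R/2)+u_i^*T_i(R/2)\big]\le\eta .
\]
Hence $\cN_i[B^R]\ge c|(b_i^R)'|$ a.e.\ on $\{b_i^R>0\}\cap[-R,\infty)$. Since the kernels are even, the same holds to the left of $-R$.
\end{proof}

\begin{lemma}\label{Lmin}
Let $\Phi$ be a regular $c$-profile with limit $p$. Let $V:(-\infty,0]\times\R\to[0,\us]$ be continuous and uniformly Lipschitz in $t$, with $\partial_tV=\cN[V]$ for $x<ct$. Suppose that for each $\ep>0$ there is $R_\ep$ such that $V\ge p-\ep\one$ for $x\le ct-R_\ep$. Then $V(0,\cdot)\ge\Phi$.
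\end{lemma}

\begin{proof}
Take $B$ from Lemma \ref{Lsub}. It is a $c'$-subwave for some $c'>c$. For $t\le0$, the function $B^R(x-c't)$ vanishes for $x\ge ct$. It lies below $V$ when $-t$ is large, because $ct-c't\to\infty$ as $t\to-\infty$. Lemmas \ref{Lcomp} and \ref{Lbump} give $V(0,\cdot)\ge B^R$. Let $R\to\infty$ and then $B\to\Phi$.
\end{proof}

\begin{lemma}\label{Lsw}
Suppose that $\mathbf{(J_1)}$ holds and that all profiles are regular. Then a semi-wave is determined by its limit at $-\infty$, and its speed is at most $\oc$. If $\oc>0$, then $(\oc,\Phi^{\oc})$ is a semi-wave.
\end{lemma}

\begin{proof}
Let $(c_1,\Phi_1)$ and $(c_2,\Phi_2)$ be semi-waves with the same limit and $c_1\ge c_2$. Lemma \ref{Lmin}, with $\Phi=\Phi_1$ and $V=\Phi_2(x-c_2t)$, gives $\Phi_2\ge\Phi_1$. Applying $\cM$ we get $c_2\ge c_1$. So $c_1=c_2$, and $\Phi_1=\Phi_2$ by symmetry.

Any semi-wave satisfies $c=\cM[\Phi]\le M(c)$, so $c\le\oc$. Let $\oc>0$. Left continuity gives $M(\oc)\ge\oc$. If this were strict, Lemma \ref{Lsub} would give some $c>\oc$ and a $c$-subwave $B$ with $\cM[B]>c$. Then $M(c)>c$ by Lemma \ref{Lmax}, contrary to the definition of $\oc$.
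\end{proof}

\subsection{A perturbed semi-wave problem}
For $\eta\gg0$ in $\R^m$ put $F^\eta(u)=(f_i(u)-\eta_iu_i)_i$. This field is cooperative and $F^\eta(\us)\le0$. Its zeros in $[0,\us]$ satisfy $p\ll\us$, because $f_i(p)\le0$ when $p_i=u_i^*$.

For each nonempty set $I$ of indices, apply Sard's theorem to the $C^1$ map $u\mapsto(f_i(u)/u_i)_{i\in I}$ on the face where $0<u_i<u_i^*$ for $i\in I$ and $u_j=0$ for $j\notin I$. At a zero $p$ of $F^\eta$ in this face, the Jacobian matrix is $(p_i^{-1}\partial_jf^\eta_i(p))_{i,j\in I}$. Hence, for almost every $\eta$, all profiles of $F^\eta$ are regular.

Choose a sequence of such $\eta$ decreasing to $0$, and write $F_n$, $M_n$, $\oc_n$ for the corresponding objects. By Lemma \ref{Lmax}, $\oc_n$ is nondecreasing and at most $\oc$. Define
\[
\uc:=\lim_{n\to\infty}\oc_n\in[0,\infty].
\]

\begin{lemma}\label{Lpert}
\begin{itemize}
\item[(i)] For $0<c<\uc$ there is a $c$-subwave $B$ of $F$ with $\cM[B]>c$.
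\item[(ii)] If $\mathbf{(J_1)}$ holds and $\uc>0$, then $F$ has a semi-wave of speed $\uc$.
\item[(iii)] If spreading happens for some $U_0\ll\us$, then $\uc>0$.
\item[(iv)] If $\mathbf{(F_0)}$ holds, then $\uc>0$. If in addition $\mathbf{(J_1)}$ fails, then $\uc=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) There are $n$ and $c'>c$ with $M_n(c')\ge c'$. Apply Lemma \ref{Lsub} to $F_n$, and use Fatou's lemma and $F_n\le F$.

(ii) For large $n$, Lemma \ref{Lsw} gives a semi-wave of $F_n$ with speed $\oc_n$. These are equi-Lipschitz. Along a subsequence they converge to a solution $\Phi$ of \eqref{prof} with $c=\uc$, and $\cM[\Phi]=\uc$ by dominated convergence.

(iii) Choose $T>0$ with $U(T,x)\gg U_0(x-1)$ for $|x-1|\le h_0$. On $[0,T]$ put $W=(U-\ep e^{(C+1)t}\one)_+$, where $C$ is a Lipschitz constant of $\cN$. Then $\partial_tw_i\le\cN_i[W]-\ep$ where $w_i>0$. Fix $\ep$ so small that $W(T,x)\ge W(0,x-1)$ and no component of $W(0,\cdot)$ vanishes identically.

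Extend $W$ from $[0,T)$ to all times by $W(t+T,x)=W(t,x-1)$. Its jumps are downward, so it is a lower solution for $F_n$ when $n$ is large. It vanishes for $x\ge t/T+h(T)$. By Lemma \ref{Lup}, $F_n$ has a $1/T$-profile with no zero component. Thus $M_n(1/T)>0$ by Lemma \ref{Lprof}(ii), and $\oc_n\ge\min\{1/T,M_n(1/T)\}>0$.

(iv) Slightly lower the diagonal entries and the positive off-diagonal entries of $\nabla F(0)$. We get an irreducible matrix $A^0=(a_{jk})$ with $A^0v=\sigma v$ for some $\sigma>0$ and $v\gg0$, such that $F_n(u)\ge A^0u$ for small $u\ge0$ and large $n$. Fix such an $n$.

Pick an index with $\mu_i>0$, choosing one with infinite first moment if $\mathbf{(J_1)}$ fails. By irreducibility we may relabel, for this proof, so that this index is $1$ and each $j\ge2$ has $a_{jk}>0$ for some $k<j$. Choose $0=\tau_1<\dots<\tau_m$ with
\begin{equation}\label{tau}
\sum_{k\ne j}a_{jk}v_k(\tau_j-\tau_k)\ge v_j\qquad(j\ge2).
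\end{equation}
This is done by taking the gaps $\tau_j-\tau_{j-1}$ large, successively for $j=m,m-1,\dots,2$.

Let $\zeta(x)=\min\{1,(-x)_+/R\}$ and $b_j(x)=\ep v_j\zeta(x+c\tau_j)$, with $\ep$ small. At $y=x+c\tau_j<0$, the quantity $\ep^{-1}(cb_j'+\cN_j[B])$, computed with $F_n$, is at least $X_j+Y_j$, where
\begin{align*}
X_j&=v_j\big[d_j(J_j*\zeta-\zeta)+\sigma\zeta\big](y),\\
Y_j&=cv_j\zeta'(y)+\sum_{k\ne j}a_{jk}v_k\big[\zeta(y+c\tau_k-c\tau_j)-\zeta(y)\big].
\end{align*}
Let $R$ be large. For $y\le-R/2$ we have $X_j+Y_j\ge\sigma v_j/2-o(1)>0$. For $-R/2<y<0$, the convexity of $\zeta$ on $[-R,\infty)$ gives $J_j*\zeta-\zeta\ge-2T_j(R/2)\zeta$ for mobile $j$. So $X_j\ge0$ for all $j$, and $Y_j\ge0$ for $j\ge2$ by \eqref{tau}. Finally $Y_1\ge-Cc/R$ with $C$ independent of $c$ and $R$. With $\kappa=\min\{d_1,\sigma/2\}$ we have
\[
X_1\ge\kappa v_1J_1*\zeta(y)\ge\kappa v_1J_1*\zeta(0)\ge\frac{\kappa v_1}R\int_0^RrJ_1(r)\,dr .
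\]
Hence Lemma \ref{Lmax} applies to $B$ for small $c$, and gives $M_n(c)>0$. If $\mathbf{(J_1)}$ fails, it applies for every $c$ once $R$ is large, and gives $M_n(c)=\infty$.
\end{proof}

\noindent\underline{Proof of Theorem \ref{T1}}: Parts (i) and (ii) follow from Lemmas \ref{Lmax} and \ref{Lsw}, with $c_0=\oc$ and $\Phi_0=\Phi^{\oc}$. Part (iii) follows from Lemma \ref{Lpert}. \qed

\section{Spreading speed}

Throughout this section $(U,g,h)$ is a solution for which spreading happens.

\subsection{Bounds for every cooperative system}

\begin{lemma}\label{Lhup}
Suppose that $\mathbf{(J_1)}$ holds. For each $c>\oc$ there is $C$ such that
\[
h(t)-h(s)\le c(t-s)+C\qquad(0\le s\le t).
\]
\end{lemma}

\begin{proof}
Since $M(c)<c$, we can choose $\ep$ and $R$ so that $\cM[V]<c$ whenever $V\le\uh$ and $V\le\Phi^c+\ep\one$ on $[-R,0]$. Take $T$ and $\delta$ from Lemma \ref{Lup}, and $t_1$ with $U\le\us+\delta\one$ for $t\ge t_1$.

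Suppose that $t\ge t_1+T$ and that $\tau\mapsto h(\tau)-c\tau$ attains its maximum over $[t-T,t]$ at $t$. Then $h'(t)\ge c$. On the other hand, $U(\tau,x)=0$ for $x\ge h(t)+c(\tau-t)$ and $\tau\in[t-T,t]$. So Lemma \ref{Lup} gives $h'(t)<c$, a contradiction. Hence, for $t_1\le s\le t$, the maximum of $h(\tau)-c\tau$ over $[s,t]$ is attained in $[s,s+T]$. The lemma follows because $h'$ is bounded.
\end{proof}

\begin{lemma}\label{Lhlow}
Let $B$ be a $c$-subwave. For each large $R$ the following hold for all large $t_0$.
\begin{itemize}
\item[(i)] If $t_0\le s\le t$ and $c(\tau-s)\le h(\tau)$ for all $\tau\in[s,t]$, then $U(t,x)\ge B^R(x-c(t-s))$ for all $x$.
\item[(ii)] If $\cM[B]>c$, then $h(t)>c(t-t_0)$ for all $t\ge t_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $B(-\infty)\ll\us$, we have $g(s)<-2R$ and $U(s,\cdot)\ge B^R$ for all large $s$. So (i) follows from Lemmas \ref{Lcomp} and \ref{Lbump}. For (ii), take $R$ with $\cM[B^R]>c$. At a first time with $h(t)=c(t-t_0)$ we would have $h'(t)\le c$, whereas (i) gives $h'(t)\ge\cM[B^R]>c$.
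\end{proof}

Together with Lemma \ref{Lpert}(i), these lemmas give
\begin{equation}\label{bounds}
\liminf_{t\to\infty}\frac{h(t)}t\ge\uc,\qquad\text{and under }\mathbf{(J_1)},\qquad\limsup_{t\to\infty}\frac{h(t)}t\le\oc .
\end{equation}

\subsection{Finite spreading speed: the first part of Theorem \ref{T2}}

\begin{lemma}\label{Lspeed}
Under $\mathbf{(J_1)}$ and {\bf(N)}, $h(t)/t\to c_0$. If $c_0>0$ and $p=\Phi_0(-\infty)$, then for each $\ep>0$ there is $R_\ep$ such that, for all large $t$,
\begin{equation}\label{behind}
U(t,x)\ge p-\ep\one\quad\text{for }0\le x\le h(t)-R_\ep .
\end{equation}
\end{lemma}

\begin{proof}
We have $c_0=\oc$, so by \eqref{bounds} we may assume $c_0>0$. For $0<c<c_0$, Lemma \ref{Lsub} gives a $c$-subwave with $\cM[B]>c$. So $h(t)/t\to c_0$ by Lemma \ref{Lhlow}(ii).

Next take $B$ from Lemma \ref{Lsub} and a large $R$, with $B(-R)\ge p-\ep\one$. This $B$ is a $c$-subwave for some $c>c_0$. Let $C$ and $t_0$ be given by Lemmas \ref{Lhup} and \ref{Lhlow}. For large $t$ we have $h(t)\le c(t-t_0)$. Given $y\in[0,h(t)-C]$, put $s=t-y/c\ge t_0$. Then
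\[
c(\tau-s)=y-c(t-\tau)\le h(t)-C-c(t-\tau)\le h(\tau)\qquad(s\le\tau\le t).
\]
Lemma \ref{Lhlow}(i) gives $U(t,y-R)\ge B(-R)$, which proves \eqref{behind} with $R_\ep=C+R$.
\end{proof}

\subsection{Monostable systems and accelerated spreading: proof of Theorem \ref{T3}}
Part (ii) follows from \eqref{bounds} and Lemma \ref{Lpert}(iv).

For (i), Lemma \ref{Lpert} shows that $\uc$ is positive and is the speed of a semi-wave. Let $(c,\Phi)$ be any semi-wave. Its limit is $\us$, so $U_0\le\Phi(\cdot-a)$ for some $a>h_0$. Let $c'>c$. As long as $h(t)\le c't+a$, Lemma \ref{Lcomp} gives $U(t,x)\le\Phi(x-c't-a)$. At a first time of equality $h(t)=c't+a$ we would get $c'\le h'(t)\le\cM[\Phi]=c$, which is impossible. Therefore
\[
\uc\le\liminf_{t\to\infty}\frac{h(t)}t\le\limsup_{t\to\infty}\frac{h(t)}t\le c .
\]
So $\uc$ is the least speed of a semi-wave, and the choice $c=\uc$ gives the limit. \qed

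\section{Convergence to the semi-wave}

In this section the assumptions of Theorem \ref{T2} hold and $c_0>0$. We write $\Phi=\Phi_0$ and use $p$, $I$, $z$, $\rho$, $\ep_0$ from Subsection 2.2. Since $\cM[\Phi]>0$, we can fix $i_0\in I$ with $\mu_{i_0}>0$.

\subsection{Limits in the frame of the free boundary}

\begin{lemma}\label{Lcpt}
Every sequence $t_n\to\infty$ has a subsequence along which
\[
U(t_n+t,h(t_n)+x)\to V(t,x),\qquad h(t_n+t)-h(t_n)\to\gamma(t)
\]
locally uniformly in $\R^2$ and in $\R$. The limit satisfies $0\le V\le\us$ and
\begin{gather}
\partial_tV=\cN[V]\ \text{ for }x<\gamma(t),\qquad V=0\ \text{ for }x\ge\gamma(t),\qquad\gamma'(t)=\cM[V(t,\gamma(t)+\cdot)],\notag\\
V(t,x)\ge p-\ep\one\quad\text{for }x\le\gamma(t)-R_\ep .\label{Vbehind}
\end{gather}
\end{lemma}

\begin{proof}
We first show that $h'\ge\delta_0>0$ for large $t$. Let $i=i_0$, and choose $r>0$ with $J_i>0$ on $[-3r,3r]$. By \eqref{behind} there is an integer $N\ge1$ such that $u_i\ge p_i/2$ on $[t,t+1]\times[0,h(t)-Nr]$ for all large $t$. Fix $\tau\in(0,1/N]$ with $N\tau\sup h'\le r$. Inside the domain, $\partial_tu_i\ge d_iJ_i*u_i-Ku_i$. Induction on $j\le N$ therefore gives constants $\alpha_j>0$, independent of $t$, with
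\[
u_i\ge\alpha_j\quad\text{on }[t+j\tau,t+1]\times[0,h(t)-(N-j)r].
\]
Hence $h'(t+N\tau)\ge\mu_i\alpha_NrT_i(2r)=:\delta_0$.

For large $t$, two points $x,x'\in[h(t)-R,h(t)]$ thus entered the domain during $[t-R/\delta_0,t]$, at times differing by at most $|x-x'|/\delta_0$. The functions $J_j*u_j$ are uniformly continuous in $x$, uniformly in $t$. Gronwall's inequality for the equations at $x$ and $x'$ now gives a modulus of continuity of $U(t,\cdot)$ on $[h(t)-R,\infty)$ which does not depend on $t$. Also $U$ and $h$ are uniformly Lipschitz in $t$. The Arzel\`a-Ascoli theorem and dominated convergence finish the proof.
\end{proof}

Let $\Omega$ be the set of these limits $(V,\gamma)$. If $(V,\gamma)\in\Omega$ and $s_n\in\R$, then by a diagonal argument a subsequence of $(V(s_n+t,\gamma(s_n)+x),\gamma(s_n+t)-\gamma(s_n))$ converges locally uniformly to an element of $\Omega$.

\subsection{Stability of the semi-wave}

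\begin{lemma}\label{Lstab}
There are $q_0,\beta,K_0>0$ with the following property. Let $(V,\gamma)\in\Omega$, $s,a\in\R$ and $0<\bar q\le q_0$, and put
\[
q(t)=\bar qe^{-\beta(t-s)},\qquad\xi_\pm(t)=a+c_0(t-s)\pm K_0\int_s^tq(\tau)\,d\tau .
\]
Consider the statements
\begin{align}
\xi_-(t)<\gamma(t),&\qquad v_i(t,\xi_-(t)+y)>\phi_i(y)-q(t)z_i(y)\quad(y\le0,\ i\in I),\label{Sm}\\
\xi_+(t)>\gamma(t),&\qquad v_i(t,\xi_+(t)+y)<\phi_i(y)+q(t)z_i(y)\quad(y\le0,\ i\in I).\label{Sp}
\end{align}
If \eqref{Sm} holds at $t=s$, it holds for all $t\ge s$. The same is true of \eqref{Sp}, provided that $V\le p$.
\end{lemma}

\begin{proof}
Fix $K_0>\cM[z]$. On a bounded time interval, \eqref{Vbehind} and $z_i\ge C^{-1}$ give the second inequality of \eqref{Sm} for all large $-y$. So if \eqref{Sm} fails, there is a first time $t$ at which one of its inequalities becomes an equality. If $\xi_-(t)=\gamma(t)$, then $\gamma'(t)\ge c_0-q\cM[z]>\xi_-'(t)$, which is impossible at a first contact.

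So equality holds at some $(i,y)$, and $y<0$ because $v_i\ge0$. Put $x=\xi_-(t)+y$ and $W=\min\{V(t,\xi_-(t)+\cdot),\Phi\}$. Then $|W(y)-\Phi(y)|\le\ep_0$. For $y\le-R_{\ep_0}$ this follows from \eqref{Vbehind}, and for $y\ge-R_{\ep_0}$ it holds when $q_0$ is small. By \eqref{minus},
\[
\partial_tv_i(t,x)\ge\cN_i[W](y)\ge-c_0(\phi_i-qz_i)'(y)+q\rho(y).
\]
Since the contact is the first one and $\phi_i'\le0$, we also have
\begin{align*}
\partial_tv_i(t,x)&\le-(c_0-K_0q)(\phi_i-qz_i)'(y)+\beta qz_i(y)\\
&\le-c_0(\phi_i-qz_i)'(y)+C(K_0q_0+\beta)q\rho(y).
\end{align*}
This is a contradiction when $q_0$ and $\beta$ are small.

For \eqref{Sp}, the bound $V\le p$ confines a first contact to bounded $y$. A contact of $\gamma$ and $\xi_+$ is excluded by $\gamma'\le c_0+q\cM[z]<\xi_+'$. At a contact $(i,y)$ we have $v_i>0$, so the equation for $V$ holds there. The function $W=\max\{V(t,\xi_+(t)+\cdot),\Phi\}$ satisfies $0\le W-\Phi\le\min\{qz,p-\Phi\}\le\ep_0\one$ for small $q_0$. Now \eqref{plus} gives the same contradiction with the inequalities reversed.
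\end{proof}

\subsection{Completion of the proof of Theorem \ref{T2}}
Let $(V,\gamma)\in\Omega$. We show that $V(0,\cdot)=\Phi$.

{\bf Step 1.} We have $V\le p$, and $\gamma(t)-c_0t$ is bounded.

By \eqref{Vbehind} there is $R$, independent of $s$, such that \eqref{Sm} holds at $t=s$ with $\bar q=q_0$ and $a=\gamma(s)-R$. So $\gamma(t)-\gamma(s)\ge c_0(t-s)-C$ for $s\le t$. For fixed $t$ this says that $V(s,x)=0$ for $x\ge\gamma(t)+C+c_0(s-t)$ and $s\le t$. Lemma \ref{Lup} gives $V(t,\cdot)\le\Phi(\cdot-\gamma(t)-C)\le p$. Hence \eqref{Sp} holds at $t=s$ with $\bar q=q_0$ and $a=\gamma(s)+R$, again for a large $R$ independent of $s$. So $\gamma(t)-\gamma(s)\le c_0(t-s)+C$.

{\bf Step 2.} There are $s_n\to-\infty$ such that $V(s_n,\gamma(s_n)+\cdot)\to\Phi$ uniformly.

Choose $s_n\to-\infty$ along which $\gamma(s)-c_0s$ tends to its lower limit at $-\infty$. Let $(\tilde V,\tilde\gamma)\in\Omega$ be a limit of the corresponding translates. Then $\tilde\gamma(t)\ge c_0t$ for all $t$, with equality at $t=0$, so $\tilde\gamma'(0)=c_0$. By Lemma \ref{Lmin} and translation,
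\[
Z(t,x):=\tilde V(t,x)-\Phi(x-c_0t)\ge0,\qquad\text{while}\qquad\cM[Z(0,\cdot)]=\tilde\gamma'(0)-c_0=0 .
\]
Let $i=i_0$, and suppose that $\tilde\gamma(s)>c_0s$ for some $s<0$. Near the point $(s,c_0s)$ the equation for $\tilde v_i$ holds and $J_i*\tilde v_i>0$. Thus $Z_i>0$ at and near this point. In the region $x<c_0t$ we have $\partial_tZ_i\ge d_iJ_i*Z_i-KZ_i$. So positivity persists in time there, and it extends by a fixed distance in any positive time. It follows that $Z_i(0,x)>0$ for all $x<0$, which contradicts $\cM[Z(0,\cdot)]=0$.

Hence $\tilde\gamma(t)=c_0t$ for $t\le0$. Lemma \ref{Lup} gives $\tilde V(0,\cdot)\le\Phi$, and so $\tilde V(0,\cdot)=\Phi$. The convergence is uniform by \eqref{Vbehind} and $V\le p$.

{\bf Step 3.} Conclusion.

Fix $\bar q\in(0,q_0]$, and then $\sigma\in(0,\bar q)$ with $2\sigma\|\Phi'\|_\infty<\bar q\min_{i\in I}\inf z_i$. By Step 2, for large $n$ both \eqref{Sm} and \eqref{Sp} hold at $t=s=s_n$, with $a=\gamma(s_n)-\sigma$ and $a=\gamma(s_n)+\sigma$ respectively. They therefore hold at $t=0$. There $\xi_-<\gamma(0)=0<\xi_+$ and $\xi_+-\xi_-\le2(1+K_0/\beta)\bar q$. Letting $\bar q\to0$ gives $v_i(0,\cdot)=\phi_i$ for $i\in I$. The other components vanish because $V\le p$.

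By Lemma \ref{Lcpt}, $U(t,h(t)+\cdot)\to\Phi$ locally uniformly. Dominated convergence gives $h'(t)\to\cM[\Phi]=c_0$. If $p=\us$, the convergence is uniform for $x\ge-h(t)$, by \eqref{behind} and the definition of spreading. \qed

\section{Counterexamples: proof of Theorem \ref{T4}}

The idea behind (i) and (ii) is as follows. The kernel has small bumps at distances $L_n$, and $f$ has small positive local minima near the levels $1-\ep_n$. A front can pass the level $1-\ep_n$ either well before distance $L_n$ from the boundary, or just after it. The jump of length $L_{n+1}$ transmits the choice made at level $n+1$ to level $n$. Both choices are consistent at all levels, and they give different fluxes.

\subsection{A fast and a slow barrier}
Let $N$ be a large integer. In this subsection $o(1)$ tends to zero as $N\to\infty$, uniformly in $n\ge N$. Put $L_n=n!$ and, for $n\ge N$,
\[
a_n=e^{-n^2},\quad\kappa_n=\frac{n^{5/2}}{L_n},\quad\ep_n=\frac{4^{N-n}}2,\quad\theta_n=e^{-3n},\quad\ep_n^+=(1+\theta_n)\ep_n,\quad s_n=\frac{a_{n+1}\ep_{n+1}}{10}.
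\]
Let $\bar a_n=\sum_{j\ge n}a_j=(1+o(1))a_n$. Fix a kernel $J_0$ satisfying {\bf(J)} with support $[-1,1]$. Define $d\in(0,1)$ and a probability density $J$ by
\[
dJ=a_NJ_0+\sum_{j\ge N}a_j\big[J_0(\cdot-L_j)+J_0(\cdot+L_j)\big].
\]
Then $J$ satisfies {\bf(J)} and has all moments. Let $\nu_n$ be the same expression with the terms $j\ge n$ omitted. It is supported in $|y|\le L_{n-1}+1$. Since $\kappa_nL_j\le(j+1)^{3/2}$ for $N\le j<n$,
\begin{equation}\label{short}
\int_\R\nu_n(y)|y|e^{5\kappa_n|y|}\,dy=o(1).
\end{equation}
With $T(r)=\int_r^\infty J$, choose $\mu$ so that $\mu\int_0^\infty T=1.9$. The term $j=N$ dominates this integral. So the measure $\mu T(r)\,dr$ is within $o(1)$, in total variation, of the uniform measure of mass $1.9$ on $[0,L_N]$.

We write barriers as $\phi(x)=1-\psi(r)$ with $r=-x$, where $\psi$ is nonincreasing and equals $1$ for $r\le0$. With $G(\psi)=f(1-\psi)$ and $\cD\psi=d(J*\psi-\psi)$,
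\[
c\phi'+\cN[\phi]=G(\psi)-c|\psi'|-\cD\psi .
\]
For each $n$ we split $\cD=\cD_n^s+\cD_n^l$ into short and long jumps:
\begin{align*}
\cD_n^s\psi(r)&=\int_\R\nu_n(y)[\psi(r+y)-\psi(r)]\,dy,\\
\cD_n^l\psi(r)&=\sum_{j\ge n}a_j\big[J_0*\psi(r-L_j)+J_0*\psi(r+L_j)-2\psi(r)\big].
\end{align*}

{\bf Step 1.} The reaction term.

Put $S_n(\psi)=\bar a_n(1-2\psi)+\sum_{j\ge n}a_j\ep_{j+1}^+$. Then $S_n(\ep_n)>0$, and $|S_n|\le2a_n$ on $[0,1]$. Define a continuous piecewise linear function $G_0$ on $(0,\ep_N^+]$ as follows. It takes the value $S_n(\ep_n)+2s_n$ at $\ep_n$ and has slope $\kappa_n$ on $[\ep_n,\ep_n^+]$. On $[\ep_{n+1}^+,\ep_n]$ its slope is first $\kappa_n$ and then $-\kappa_n$. This is possible because both end values are $o(\kappa_n\ep_n)$. Note that
\[
G_0(\ep_{n+1}^+)\ge\kappa_{n+1}\theta_{n+1}\ep_{n+1}=e^{-O(n\ln n)}\ge4a_n .
\]
Rounding the corners, we obtain $G_1\in C^1((0,\ep_N^+])$ with
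\[
|G_1-G_0|\le s_n,\qquad|G_1'|\le2\kappa_n\qquad\text{on }[\ep_{n+1}^+,\ep_n^+].
\]
It is positive and extends in a $C^1$ manner to $0$, with $G_1(0)=G_1'(0)=0$. Choose $G\in C^1([0,1])$ with $G=G_1$ on $[0,\ep_N]$, $G\ge G_1$ on $[\ep_N,\ep_N^+]$, and $G(\psi)=3(1-\psi)$ on $[\ep_N^+,1]$. Put $f(u)=G(1-u)$ on $[0,1]$ and $f=0$ on $[1,2]$. Then $f\in C^1([0,2])$, $f>0$ in $(0,1)$, and $f(u)=3u$ on $[0,2/5]$.

{\bf Step 2.} The fast barrier.

On $[\ep_{n+1}^+,\ep_n^+]$ let $H_n=(G_1-S_n)/3$. Step 1 gives $|H_n'|\le\kappa_n$ and
\[
3H_n(\psi)\ge s_n+\tfrac12\kappa_n\min\{|\psi-\ep_n|,\psi-\ep_{n+1}^+\}.
\]
So the integral of $1/H_n$ over this interval is $O(\kappa_n^{-1}\ln(1/s_n))=O(L_n/\sqrt n)$.

Define a continuous nonincreasing function $E$, equal to $1$ for $r\le0$, as follows. First $1-E=\frac{a_N}8(e^r-1)$ until $E$ reaches $\ep_N^+$, which happens before $r=N^2+2$. For each $n\ge N$, starting at $r=L_n/100$, it solves $E'=-H_n(E)$ until it reaches $\ep_{n+1}^+$, which happens before $r=L_n/50$. Elsewhere $E$ is locally constant.

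Let $E_\flat=\max\{E,\ep_N^+\}$. Keeping only one jump of length $L_N$ in the convolution of $1-E_\flat$, we find $\cD E_\flat\le(1-E_\flat)-a_N/3$ for $r>0$. Also $|E_\flat'|\le a_N/8+(1-E_\flat)$. Hence
\begin{equation}\label{flat}
G(E_\flat)-2|E_\flat'|-\cD E_\flat\ge a_N/12\quad\text{for a.e. }r>0 .
\end{equation}
We claim that
\begin{equation}\label{fast}
G(E)-2|E'|-\cD E\ge0\quad\text{for a.e. }r>0 .
\end{equation}
For $r<L_N/100$ this follows from \eqref{flat}, since $E\le E_\flat$ with equality near $r$. Let $L_n/100<r<L_{n+1}/100$. Since $E\le1$, and $E\le\ep_{j+1}^+$ beyond $L_j/50$, we have $\cD_n^lE(r)\le S_n(E(r))$. On $[r-L_{n-1}-1,r]$ the function $E$ takes values in $[\ep_{n+1}^+,\ep_n^+]$, and $|E'|\le H_n(E)$. Gronwall's inequality gives
\[
E(r-y)-E(r)\le ye^{\kappa_ny}H_n(E(r))\qquad(0\le y\le L_{n-1}+1).
\]
By \eqref{short}, $\cD_n^sE(r)\le H_n(E(r))$. So $2|E'|+\cD E\le3H_n(E)+S_n(E)\le G(E)$, which proves \eqref{fast}.

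{\bf Step 3.} The slow barrier.

With $\lambda_n=5\kappa_n$ put
\[
\Lambda_n(r)=\ep_n\big(1-e^{\lambda_n(r-L_n-2L_{n-1})}\big),\qquad\Lambda(r)=\max_{n\ge N}\Lambda_n(r)\ \ (r>0),\qquad\Lambda(r)=1\ \ (r\le0).
\]
On $(0,\infty)$ the maximum is locally finite, and $\Lambda$ is Lipschitz and decreases to $0$. We claim that
\begin{equation}\label{slow}
G(\Lambda)-|\Lambda'|-\cD\Lambda\le-s_n\quad\text{a.e. on }\{r>0:\Lambda(r)=\Lambda_n(r)\}.
\end{equation}
At such a point let $\delta=\ep_n-\Lambda(r)>0$. Then $|\Lambda'|=5\kappa_n\delta$ and $G(\Lambda)\le S_n(\ep_n)+3s_n+2\kappa_n\delta$. Since $\Lambda\ge\Lambda_n$ on $\R$, \eqref{short} gives $\cD_n^s\Lambda\ge-\kappa_n\delta$. So it suffices to show that
\begin{equation}\label{need}
\cD_n^l\Lambda(r)+2\kappa_n\delta\ge S_n(\ep_n)+4s_n .
\end{equation}

If $r>L_n-1$, then $2\kappa_n\delta\ge2\kappa_n\ep_ne^{-\lambda_n(2L_{n-1}+1)}=e^{-O(n^{3/2})}\ge6a_n$. Since $\cD_n^l\Lambda\ge-2a_n$, \eqref{need} holds.

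If $r\le L_n-1$, then $J_0*\Lambda(r-L_j)=1$ for all $j\ge n$. Moreover,
\begin{align*}
J_0*\Lambda(r+L_n)&\ge\Lambda_{n+1}(2L_n)\ge(1-\theta_{n+1})\ep_{n+1}=\ep_{n+1}^+-2\theta_{n+1}\ep_{n+1},\\
J_0*\Lambda(r+L_j)&\ge\Lambda_j(L_j+L_{j-1})=(1-o(1))\ep_j\ge\ep_{j+1}^++\tfrac23\ep_j\qquad(j>n).
\end{align*}
Hence $\cD_n^l\Lambda\ge S_n(\ep_n)+(\frac23a_{n+1}-2a_n\theta_{n+1})\ep_{n+1}$. Since $a_n\theta_{n+1}=o(a_{n+1})$, \eqref{need} holds again. This proves \eqref{slow}.

Note also that for $r\le2L_n$ the maximum defining $\Lambda$ is attained at an index at most $n+1$. So the left side of \eqref{slow} is at most $-s_{n+1}$ there. For $r\ge2L_n$ we have $\Lambda\le\ep_{n+1}$.

{\bf Step 4.} The fluxes.

Let $\phi_\flat(x)=1-E_\flat(-x)$, $\phi_{\rm f}(x)=1-E(-x)$ and $\phi_{\rm s}(x)=1-\Lambda(-x)$. On $(0,L_N]$, outside a set of length $o(L_N)$, both $E_\flat$ and $\Lambda$ equal $\frac12+o(1)$. On $[L_N/50,L_N]$ we have $E=\frac18+o(1)$. Thus $\cM[\phi_\flat]$ and $\cM[\phi_{\rm s}]$ equal $0.95+o(1)$, and $\cM[\phi_{\rm f}]\ge1.9\cdot\frac{49}{50}\cdot\frac78-o(1)$. We now fix $N$ so large that all the above holds, that the integral in \eqref{short} is at most $1/5$, and that
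\begin{equation}\label{flux}
\cM[\phi_\flat]>0.9,\qquad\cM[\phi_{\rm s}]<1,\qquad\cM[\phi_{\rm f}]>3/2 .
\end{equation}

\subsection{Semi-waves of two speeds: proof of (i)}
Consider \eqref{P} with $m=1$, the data above, and $u_0<1$. Inside the domain, $u_t\ge2u$ wherever $u\le2/5$. So $\liminf_{t\to\infty}u\ge2/5$ locally uniformly in $(g(\infty),h(\infty))$. If $h(\infty)$ were finite, this would give $\liminf h'>0$. So $h(\infty)=\infty$, and likewise $g(\infty)=-\infty$. Let $\alpha$ be the largest constant with $\liminf u\ge\alpha$ locally uniformly in $\R$. On compact sets $u_t\ge d(\alpha-u)+f(u)-o(1)$ as $t\to\infty$. If $\alpha<1$, then $f(\alpha)>0$ yields a larger such constant. Hence spreading happens.

Choose $a>h_0$ with $u_0\le\phi_{\rm s}(\cdot-a)$. By \eqref{slow} and Lemma \ref{Lcomp}, $u\le\phi_{\rm s}(x-t-a)$ as long as $h(t)<t+a$. A first contact is excluded by $\cM[\phi_{\rm s}]<1$. So $h(t)<t+a$ for all $t$. By Theorem \ref{T3}(i) the spreading speed exists, and there is a semi-wave of speed at most $1$.

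Next let $f_k(u)=f(u)+k^{-1}u(1+k^{-1}-u)$ on $[0,1+k^{-1}]$. Its only positive zero is $1+k^{-1}$, and this zero is simple. By \eqref{fast}, \eqref{flux} and Lemmas \ref{Lmax} and \ref{Lsw}, $f_k$ has a semi-wave with speed in $[3/2,4]$. As in Lemma \ref{Lpert}(ii), a subsequence converges as $k\to\infty$ to a semi-wave of $f$. Its speed is at least $3/2$, and its limit is necessarily $1$. \qed

\subsection{A solution with no spreading speed: proof of (ii)}
Take $(d_1,J_1,\mu_1)=(d,J,\mu)$, $J_2=J_0$, $\mu_2=0$, $\us=\uh=(2,1)$, $U_0\ll\us$, and
\[
f_1(u)=f(u_1)+25(u_2-\tfrac12)_+^2(2-u_1),\qquad f_2(u)=2d_2u_2(1-u_2).
\]
The second equation is a Fisher-KPP equation with a compactly supported kernel. By \cite[Theorems 1.1 and 1.2]{DN} (see also \cite{DLZ}), there is $C_*\in(0,\infty)$ such that it has a $c$-profile for each $c\in(0,C_*)$, and a monotone traveling wave from $1$ to $0$ with speed $C_*$. As $C_*$ is proportional to $d_2$, we may choose $d_2$ so that $C_*=0.8$.

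{\bf Step 1.} Preliminary bounds.

The argument of the previous subsection gives $(g,h)\to\R$, then $u_2\to1$, and then $u_1\to2$. So spreading happens. Comparison with the traveling wave gives $C_0\ge h_0$ such that
\begin{equation}\label{u2}
u_2\le\tfrac12\quad\text{for }x\ge0.8t+C_0 .
\end{equation}
By \eqref{flat} and \eqref{flux}, Lemma \ref{Lhlow}(ii) applies to $(\phi_\flat,0)$ and gives $h(t),-g(t)\ge0.9t-C$. Lemma \ref{Lsub}, applied to the second equation, gives a $0.79$-subwave $(0,b)$ with $b(-\infty)>0.9$. By Lemma \ref{Lhlow}(i) and reflection, $u_2\ge0.9$ for $|x|\le0.78t$ and large $t$. In this region $\partial_tu_1\ge-u_1+4(2-u_1)$. Therefore
\begin{equation}\label{u1}
u_1\ge\tfrac32\quad\text{for }|x|\le\tfrac34t\text{ and all large }t .
\end{equation}

{\bf Step 2.} We show that $\limsup h(t)/t\ge6/5$.

For large $n$ and $0.7L_n\le t\le1.9L_n$ put
\[
\xi(t)=0.5L_n+1.5(t-0.7L_n),\qquad W=\phi_{\rm f}(x-\xi(t)),\qquad\omega(t)=\sup_{x\ge0}(W-u_1)_+ .
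\]
At $t=0.7L_n$ we have $\xi<h$ and $\omega=0$, by \eqref{u1}. Consider times up to a first contact of $\xi$ and $h$, and a point $x\ge0$ where $W>u_1$. Then $\frac34t<x<\xi(t)$.

In $dJ*(W-u_1)(x)$, the jumps to the right and those in $\nu_n$ land in $[0,\infty)$, and contribute at most $\omega$. The jump of length $L_n$ to the left lands in $[-\frac34t,\frac34t]$, and contributes at most $-a_n/2$ by \eqref{u1}. The longer jumps to the left contribute at most $\bar a_{n+1}\le a_n/2$. With \eqref{fast} and $f_1\ge f(u_1)$ we get $\partial_t(W-u_1)\le C\omega$, and so $\omega=0$.

At a first contact, \eqref{flux} would give $h'\ge\mu\int_0^\xi T(r)\phi_{\rm f}(-r)\,dr>3/2=\xi'$, which is impossible. Hence $h(1.9L_n)\ge2.3L_n$, and $2.3/1.9>6/5$.

{\bf Step 3.} We show that $\liminf h(t)/t\le1$.

For large $n$ let $\lambda=\lambda_{n+1}$ and $K_n=n^{-1/4}L_{n+1}$. For $0\le t\le L_{n+1}/10$ put
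\[
r=t+K_n-x,\quad Y=2e^{-\lambda(x-0.8t-C_0)},\quad W=\phi_{\rm s}(-r)+Y,\quad\omega(t)=\sup_x(u_1-W)_+ .
\]
Then $\omega(0)=0$. Since $\lambda K_n\ge n^{9/4}$, we have
\begin{equation}\label{Y}
Y=o(s_{n+1})\quad\text{as }n\to\infty,\ \text{uniformly for }r\le K_n/2 .
\end{equation}
This range includes $r\le2L_n$. As $h'$ and $-g'$ are less than $4$, we have $h-g<L_{n+1}-1$. So $dJ*u_1=\nu_{n+1}*u_1$ inside the domain.

Consider times up to a first contact of $h(t)$ and $t+K_n$, and a point where $u_1>W$. There $Y<2$, so $f_1(U)=f(u_1)$ by \eqref{u2}. By \eqref{short}, $\nu_{n+1}*Y\le(d+0.2\lambda)Y$. Therefore, with $\phi_{\rm s}$ evaluated at $-r$,
\[
\partial_tu_1\le G(\Lambda)-\cD\Lambda+0.2\lambda Y+[f(W)-f(\phi_{\rm s})]+C\omega,\qquad\partial_tW=|\Lambda'|+0.8\lambda Y .
\]
If $r\ge2L_n$, then $\phi_{\rm s}\ge1-\ep_{n+1}$, and the bracket is at most $2\kappa_{n+1}Y=0.4\lambda Y$. If $r\le2L_n$, the bracket is at most $s_{n+1}$ by \eqref{Y}. In both cases \eqref{slow} and the note after its proof give $\partial_t(u_1-W)\le C\omega$. So $\omega=0$.

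At a first contact, \eqref{Y}, \eqref{flux} and $u_1\le2$ would give $h'\le\cM[\phi_{\rm s}]+o(1)<1$ for large $n$, which is impossible. Hence $h(t)/t\le1+10n^{-1/4}$ at $t=L_{n+1}/10$. \qed

\subsection{Absence of acceleration: proof of (iii)}
Take $d_1=d_2=\mu_1=1$, $\mu_2=0$, $J_1(x)=1/(\pi(1+x^2))$, $J_2=J_0$, $\us=\uh=(1,1)$, $U_0\le\frac12\one$, and
\[
f_1(u)=4(u_2-\tfrac12)_+^2-u_1,\qquad f_2(u)=4u_2(1-u_2).
\]
The only zeros are $0$ and $\us$, the matrix $\nabla F(\us)$ is invertible, and $\mathbf{(J_1)}$ fails. Dropping the convolution terms, we find $\liminf u_2\ge3/4$ and then $\liminf u_1\ge1/8$, locally uniformly in $(g(\infty),h(\infty))$. Spreading follows as before.

By comparison with traveling waves there is $C\ge h_0+1$ such that $u_2\le1/2$ for $|x|\ge C(1+t)$. Fix $t$ and put $R=C(1+t)$. The function
\[
W=\sum_{j\ge0}2^{-j-1}J_1^{*j}*1_{[-R,R]}
\]
solves $J_1*W-2W+1_{[-R,R]}=0$ and lies above $u_1(0,\cdot)$. So $u_1\le W$ up to time $t$. We have $\int W=2R$. Since $J_1^{*j}(x)=j/(\pi(j^2+x^2))$ for $j\ge1$, we also have $W(x)\le C'R/x^2$ for $x\ge2R$.

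Suppose that $h=h(t)\ge4R$. Splitting the flux at $x=h/2$ and using $T_1(r)\le\min\{1,1/r\}$, we obtain
\[
h'(t)\le\frac{4R}h+\frac{4C'R}{h^2}(1+\ln h)\le1+C' .
\]
Thus $h'(t)$ is bounded whenever $h(t)\ge4C(1+t)$, and so $h(t)=O(t)$. \qed

\end{document}
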